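\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fD}{\mathsf{D}}
\newcommand{\fP}{\mathsf{P}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Krel}{K^{\mathrm{rel}}}
\DeclareMathOperator{\dist}{dist}

\title{A Classification of Set Functors with\\ Kantorovich--Rubinstein Duality}
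\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real-valued modality for a set functor lifts distances in two ways, by
couplings and by price functions. Generalized Kantorovich--Rubinstein duality
says that the two liftings agree. We classify its instances among all set
functors and all well-behaved modalities that commute with adding constants.
After identifying indistinguishable elements and completing, the functor must be
that of distributions, multisets of a fixed size, nonempty sets, convex sets of
distributions, or unordered pairs. The last of these carries a one-parameter
family of dualities. For functors that preserve weak pullbacks, we obtain a
necessary and sufficient criterion. For the corresponding problem on lax
extensions, we need only assume that the modality fixes constants, and only
distributions and multisets remain.
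\end{abstract}

\section{Introduction}

A \emph{behavioural distance} on the coalgebras of a $\Set$-functor $\fF$ is
obtained by lifting distances on a set $X$ to distances on $\fF X$. Given a
real-valued predicate lifting, or \emph{modality}, there are two standard ways
to do this. The \emph{Wasserstein} construction minimizes the cost of a coupling
\citep{Hof07,BBKK18}. The \emph{Kantorovich} construction maximizes the
difference that the modality observes on a nonexpansive price function
\citep{BBKK18,WS22}. Couplings certify that states are close, while price
functions, and ultimately modal formulae, certify that they are far apart. For
probability distributions and expectation, the two values agree by the
Kantorovich--Rubinstein theorem \citep{Vil09}.

\citet{GHNSW21}, generalizing work of \citet{WS22}, prove that every lax
extension is the Kantorovich extension of its Moss liftings. This applies in
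particular to Wasserstein extensions, but it replaces one modality by a class of
modalities of unbounded arity. The problem of \emph{generalized
Kantorovich--Rubinstein duality} asks when the original modality suffices. It
goes back to \citet{BBKK18} and is stated as open by \citet{WSNKF25}.

Progress has been made mostly one functor at a time. \citet{BBKK18} treat
distributions and the Hausdorff distance, and give a first counterexample.
\citet{WSNKF25} establish duality for convex sets of distributions (see also
\citealp{Gou08}) and for the L\'evy--Prokhorov distance, and refute it for
$p$-Wasserstein distances with $p>1$. \citet{HPR25} allow several modalities on
the Kantorovich side and combine known instances by products and coproducts.
These results do not say which other functors could carry a duality.

\subsection{Main contributions}

We answer this question for \emph{translation invariant} modalities, those with
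$\lambda(f+c)=\lambda(f)+c$ for constants $c$. Such a modality turns each
$s\in\fF X$, for finite $X$, into a functional $f\mapsto\lambda(f)(s)$. The
closures of these sets of functionals form a functor, which we call the
\emph{envelope}. It is what remains of $\fF$ after identifying the elements that
$\lambda$ cannot distinguish and completing.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a well-behaved, translation invariant modality for a
$\Set$-functor $\fF$ with $\fF1\neq\emptyset$. If $(\fF,\lambda)$ satisfies
duality, then its envelope is one of the following:
\begin{enumerate}
\item $\fD$: probability distributions, with expectation;
\item $\fD_n$, for $n\ge1$: multisets of size $n$, with the average;
\item $\fP$: nonempty subsets, with the maximum;
\item $\fC$: nonempty compact convex sets of distributions, with the maximal
  expectation;
\item $\fQ_h$, for $0<h\le\infty$: unordered pairs $\{x,y\}$, with the modality
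  \[
    \frac{f(x)+f(y)}2+\dist\Bigl(\frac{f(x)-f(y)}2,\;h\ZZ\Bigr),
    \qquad\text{where }\infty\ZZ=\{0\}.
  \]
\end{enumerate}
Each of these satisfies duality.
\end{theorem}

No accessibility or pullback preservation is assumed, and neither convexity nor
probability occurs in the hypotheses. The theorem shows, for instance, that up
to completion $\fC$ is the only way to combine nondeterminism and probability
within this class. The dualities $\fQ_h$ for finite $h$ appear to be new.

For functors that preserve weak pullbacks, the usual setting of the Wasserstein
construction, duality holds if and only if the envelope is on the list and the
modality detects convergence (Theorem~\ref{thm:criterion}). Two of our results
need only the weaker assumption $\lambda(c)=c$. The list still governs the
behaviour of $\lambda$ on large predicates (Theorem~\ref{thm:necessary}), and we
determine exactly when the Wasserstein and Kantorovich \emph{lax extensions}
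coincide (Theorem~\ref{thm:lax}).

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:env} we show that
duality passes to the envelope, where it becomes closure under optimal
couplings, and that the five families have this closure property.
Section~\ref{sec:hom} classifies the positively homogeneous functors with the
property. Section~\ref{sec:nonhom} removes homogeneity, which is where the
family $\fQ_h$ emerges. Section~\ref{sec:criteria} derives the exact criteria
and some consequences.

\section{Preliminaries}\label{sec:prelim}

We work over Lawvere's quantale $[0,\infty]$, but write inequalities in the
usual order of the reals. Unless stated otherwise, $X,Y,Z$ are nonempty finite
sets, and predicates, relations and metrics on them take finite values.
Throughout, $\fF$ is a $\Set$-functor with $\fF1\ne\emptyset$. We write
$\|\cdot\|$ for the supremum norm and $1_U$ for the indicator function of $U$.

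\subsection{Modalities}

A \emph{modality} for $\fF$ is a family of maps
$\lambda\colon[0,\infty]^X\to[0,\infty]^{\fF X}$ with
$\lambda(f\cdot h)=\lambda(f)\cdot\fF h$ for all functions $h$. As in
\citet{WSNKF25}, it is \emph{well-behaved} if it is monotone, $\lambda(0)=0$,
and $\lambda(f+g)\le\lambda(f)+\lambda(g)$. A well-behaved modality is
\emph{normalized} if $\lambda(c)=c$ for all constants $c\in[0,\infty)$. It is
\emph{translation invariant} if, more strongly, $\lambda(f+c)=\lambda(f)+c$.

\begin{remark}
A monotone modality is enriched in the sense of \citet{GHNSW21} if and only if
$\lambda(f+c)\le\lambda(f)+c$. Translation invariance asks for equality, that
is, for preservation of tensors. Maximum, expectation and their composites are
translation invariant.
\end{remark}

\subsection{The Kantorovich and Wasserstein constructions}

Let $\lambda$ be well-behaved. A \emph{coupling} of $s\in\fF X$ and $t\in\fF Y$
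is an element $z\in\fF(X\times Y)$ with $\fF\pi_1(z)=s$ and $\fF\pi_2(z)=t$. For
$r\colon X\times Y\to[0,\infty)$, the \emph{Wasserstein} and \emph{Kantorovich
extensions} are
\begin{align*}
  Wr(s,t)&=\inf\{\lambda(r)(z)\mid z\text{ is a coupling of }s,t\},\\
  \Krel r(s,t)&=\sup\{\lambda(g)(t)-\lambda(f)(s)\mid
     f,g\ge0,\ g(y)-f(x)\le r(x,y)\text{ for all }x,y\}.
\end{align*}
For a pseudometric $d$ on $X$, the \emph{Kantorovich lifting} is
\[
  Kd(s,t)=\sup\{|\lambda(f)(t)-\lambda(f)(s)|\mid
     f\colon X\to[0,\infty)\text{ nonexpansive}\}.
\]
We always have
\begin{equation}\label{eq:weak}
  \Krel d\le Kd\le Wd.
\end{equation}
Indeed, if $g(y)-f(x)\le d(x,y)$ for all $x,y$, then $\min_x(f(x)+d(x,-))$ is a
nonexpansive function between $g$ and $f$. The second inequality follows from
monotonicity and subadditivity.

\begin{definition}
The pair $(\fF,\lambda)$ \emph{satisfies duality} if $Wd=Kd$ for every finite
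metric space $(X,d)$.
\end{definition}

Testing only finite spaces makes our necessary conditions stronger; see also
Remark~\ref{rem:infinite}.

We use the classical duality for the transportation problem
\citep[Chapter~19]{Sch86}. For nonnegative vectors $\mu\in\RR^X$ and
$\nu\in\RR^Y$ of equal total mass and $r\in\RR^{X\times Y}$, it states that
\begin{equation}\label{eq:lp}
  \min\{\gamma(r)\mid\gamma\ge0\text{ has marginals }\mu,\nu\}
  =\max\{\nu(g)-\mu(f)\mid g(y)-f(x)\le r(x,y)\},
\end{equation}
where $\mu(f)=\sum_x\mu(x)f(x)$. The minimum is attained at an integral $\gamma$
if $\mu,\nu$ are integral, and the maximum at integral $f,g$ if $r$ is integral.

\subsection{Functionals}

Let $\fS X$ be the set of monotone subadditive maps $p\colon\RR^X\to\RR$ with
$p(0)=0$ and $p(f+c)=p(f)+c$ for all $c\in\RR$. This is a functor on nonempty
finite sets, with $h_*p(f)=p(f\cdot h)$. Every $p\in\fS X$ is nonexpansive for
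the supremum norm. By the Arzel\`a--Ascoli theorem, $\fS X$ is therefore compact
and metrizable under pointwise convergence, which agrees with uniform
convergence on bounded sets. The maps $h_*$ are continuous.

A \emph{closed subfunctor} $\fG$ of $\fS$ consists of nonempty closed sets
$\fG X\subseteq\fS X$ that are stable under all $h_*$.

\begin{examples}\label{ex:models}
The functors of Theorem~\ref{thm:main} are closed subfunctors of $\fS$.
\begin{enumerate}
\item The positively homogeneous elements of $\fS X$ are the support functions
  $A(f)=\max_{\mu\in A}\mu(f)$ of nonempty compact convex sets $A$ of
  distributions. They form $\fC X$, and we identify them with these sets. Then
  $h_*$ takes images, and convergence is Hausdorff convergence.
\item The singletons form $\fD X\subseteq\fC X$. They are exactly the odd
  elements of $\fS X$, since an odd subadditive map is additive. Those with all
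  masses in $\frac1n\ZZ$ form $\fD_nX$.
\item The faces of the simplex $\fD X$ form $\fP X\subseteq\fC X$.
\item The set $\fQ_hX$ consists of the functionals
  \[
    p_{x,y}(f)=\min_{m\in h\ZZ}\max\bigl(f(x)-m,\,f(y)+m\bigr)
    \qquad(x,y\in X).
  \]
  This is the formula of Theorem~\ref{thm:main}, in a form that makes
  monotonicity and subadditivity evident. In particular, $\fQ_\infty\subseteq\fP$
  consists of the sets with at most two elements.
\end{enumerate}
\end{examples}

For $p\in\fS X$, $q\in\fS Y$ and a cost $r\in\RR^{X\times Y}$ of arbitrary sign,
put
\begin{align*}
  k^+(r;p,q)&=\sup\{q(g)-p(f)\mid g(y)-f(x)\le r(x,y)\},\\
  k^-(r;p,q)&=\sup\{p(f)-q(g)\mid f(x)-g(y)\le r(x,y)\},
\end{align*}
and $k=\max(k^+,k^-)$.

\begin{lemma}\label{lem:k}
\begin{enumerate}
\item Every coupling $w\in\fS(X\times Y)$ of $p,q$ satisfies $k(r;p,q)\le w(r)$.
\item The value $k(r;p,q)$ is monotone in $r$ and continuous in $(p,q)$, and
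  $k(r+c;p,q)=k(r;p,q)+c$.
\item For a pseudometric $d$, we have
  $k(d;p,q)=\sup\{|p(f)-q(f)|\mid f\text{ nonexpansive}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 3 are proved like~\eqref{eq:weak}. In item 2, only continuity needs
an argument. Take a pair $(f,g)$ in the definition of $k^+$ and shift it so that
$\min f=0$. Replace it by $g'=\min_x(f(x)+r(x,-))\ge g$ and
$f'=\max_y(g'(y)-r(-,y))\le f$. The new pair satisfies the same constraint and
is bounded by $2\|r\|$. So the supremum may be taken over a bounded set, and
likewise for $k^-$.
\end{proof}

\section{From Dualities to Envelopes}\label{sec:env}

We first turn the problem into one about subfunctors of $\fS$.

\begin{definition}
A closed subfunctor $\fG$ of $\fS$ is a \emph{KR functor} if, for all
$p\in\fG X$, $q\in\fG Y$ and $r\in\RR^{X\times Y}$, there is a coupling
$w\in\fG(X\times Y)$ of $p,q$ with $w(r)=k(r;p,q)$.
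\end{definition}

By Lemma~\ref{lem:k}, a KR functor satisfies duality for the evaluation modality
$\lambda(f)(p)=p(f)$.

Let $\lambda$ be a normalized modality for $\fF$, and let $s\in\fF X$ and
$f\in\RR^X$. For $c\ge-\min f$, the number $\lambda(f+c)(s)-c$ is at least
$\min f$, and it is nonincreasing in $c$ by subadditivity. We can thus define
\[
  \hat s(f)=\lim_{c\to\infty}\bigl(\lambda(f+c)(s)-c\bigr).
\]
Then $\hat s\in\fS X$, and $s\mapsto\hat s$ is natural. For $f\ge0$ we have
$\hat s(f)\le\lambda(f)(s)$, with equality if $\lambda$ is translation
invariant.

\begin{definition}
The \emph{envelope} of $(\fF,\lambda)$ is the closed subfunctor $\fG$ of $\fS$
in which $\fG X$ is the closure of $\{\hat s\mid s\in\fF X\}$.
\end{definition}

\begin{proposition}\label{prop:reduction}
If $\lambda$ is normalized and $(\fF,\lambda)$ satisfies duality, then the
envelope is a KR functor.
\end{proposition}
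\begin{proof}
By Lemma~\ref{lem:k}(2), it suffices to consider costs $r\ge0$. Let
$s\in\fF X$, $t\in\fF Y$, $\eta>0$ and $k=k(r;\hat s,\hat t)$. We construct a
coupling $z'$ of $s,t$ with
\begin{equation}\label{eq:approx}
  \widehat{z'}(r)\le k+2\eta .
\end{equation}
The claim then follows from Lemma~\ref{lem:k} and compactness of
$\fG(X\times Y)$.

The maps $g\mapsto\lambda(g+M)(t)-M$ are nonexpansive and decrease to $\hat t$
as $M\to\infty$. By Dini's theorem, there is $M>\|r\|$ such that
\[
  \lambda(g+M)(t)\le M+\hat t(g)+\eta\qquad\text{whenever }0\le g\le\|r\|,
\]
and such that the same holds for $s$. On $Z=X+Y$, let the distance between
$x\in X$ and $y\in Y$ be $M+r(x,y)$, and let distinct points of the same summand
have distance $M$. This is a metric $d$, since all nonzero distances lie in
$[M,2M]$.

Let $u\colon Z\to[0,\infty)$ be nonexpansive. Put $f=u|_X$, $c=\min f$ and
$g=\min_x(f(x)-c+r(x,-))$. Then $0\le g\le\|r\|$ and $u|_Y\le g+M+c$, so
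\[
  \lambda(u|_Y)(t)-\lambda(u|_X)(s)
  \le M+\eta+\hat t(g+c)-\hat s(f)\le M+\eta+k.
\]
The opposite difference is bounded in the same way. By duality, the images of
$s$ and $t$ in $\fF Z$ have a coupling $z\in\fF(Z\times Z)$ with
$\hat z(d)\le\lambda(d)(z)\le M+k+2\eta$.

Choose retractions $a\colon Z\to X$ and $b\colon Z\to Y$. Then
$z'=\fF(a\times b)(z)$ is a coupling of $s,t$, and
\[
  M+r\cdot(a\times b)\le d+(2M\,1_Y)\cdot\pi_1+(2M\,1_X)\cdot\pi_2 .
\]
By naturality, $\hat z$ vanishes on each of the last two summands. Applying
$\hat z$ gives~\eqref{eq:approx}.
\end{proof}

\begin{remark}\label{rem:infinite}
If $\lambda$ is translation invariant, then~\eqref{eq:approx} yields $Wd=Kd$ on
finite pseudometric spaces as well. If $\fF$ is moreover finitary, the equality
extends to all pseudometric spaces with finite distances. Indeed, any two
elements of $\fF X$ come from a finite subspace, couplings can be pushed forward
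from that subspace, and nonexpansive functions can be extended from it.
\end{remark}

We next check the five families. The cases $\fD$, $\fD_n$ and $\fP$ are
classical, and duality for convex sets is due to \citet{WSNKF25}. We include the
short arguments because we need them for arbitrary costs.

\begin{proposition}\label{prop:models}
The functors $\fD$, $\fD_n$, $\fP$, $\fC$ and $\fQ_h$ are KR functors.
\end{proposition}
\begin{proof}
For $\fD$ and $\fD_n$, use~\eqref{eq:lp}. Let $A\in\fC X$, $B\in\fC Y$ and
$\varepsilon=k(r;A,B)$. For $\nu\in B$, equation~\eqref{eq:lp} and the minimax
theorem show that the least cost of coupling $\nu$ with an element of $A$ is
\[
  \min_{\mu\in A}\sup_{f,g}\bigl(\nu(g)-\mu(f)\bigr)
  =\sup_{f,g}\bigl(\nu(g)-A(f)\bigr)\le\varepsilon ,
\]
where $f,g$ range as in~\eqref{eq:lp}. The same holds with $A$ and $B$
exchanged. Hence the distributions $\gamma$ with marginals in $A$ and $B$ and
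with $\gamma(r)\le\varepsilon$ form the required coupling in $\fC$.

If $A$ and $B$ are the faces spanned by $U$ and $V$, apply this to Dirac
distributions. It shows that $\{(x,y)\in U\times V\mid r(x,y)\le\varepsilon\}$
projects onto $U$ and $V$, which settles $\fP$. If $|U|,|V|\le2$, this relation
has a subset with at most two elements and the same projections, which settles
$\fQ_\infty$.

For finite $h$, rescale so that $h=1$. Let $p=p_{x_1,x_2}$ and $q=p_{y_1,y_2}$,
and shift $r$ so that $k(r;p,q)=0$. Each of the two ways of matching $x_1,x_2$
with $y_1,y_2$ gives a coupling $w$ in $\fQ_1$. If the matched pairs have costs
$r_1,r_2$, then
\[
  w(r)\le0\iff\lceil r_1\rceil+\lceil r_2\rceil\le0 .
\]
Suppose that this fails for both matchings. By the integral forms
of~\eqref{eq:lp}, there are integral $f,g$ with
$g(y)-f(x)\le\lceil r(x,y)\rceil$ such that $m=f(x_1)+f(x_2)$ is smaller than
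$m'=g(y_1)+g(y_2)$. Since $f$ and $g$ are integral,
\[
  q(g)-p(f)=\lceil m'/2\rceil-\lceil m/2\rceil,\qquad
  p(-f)-q(-g)=\lfloor m'/2\rfloor-\lfloor m/2\rfloor .
\]
These two integers have sum $m'-m\ge1$, so $k(\lceil r\rceil;p,q)\ge1$. But
$\lceil r\rceil\le r+\theta$ for some $\theta<1$, which contradicts
Lemma~\ref{lem:k}(2).
\end{proof}

\section{Homogeneous KR Functors}\label{sec:hom}

In this section, $\fG\subseteq\fC$ is a KR functor. Two convex sets usually have
many optimal couplings, and we do not know which of them belong to $\fG$. We
therefore design transport problems in which \emph{every} solution has the
feature we need. The following lemma is the only use of the KR property in this
section.

\begin{lemma}\label{lem:half}
Let $A\in\fG X$, $B\in\fG Y$, $R\subseteq X\times Y$, $r\in\RR^R$ and
$\varepsilon\in\RR$. Suppose that
\[
  \Omega=\{\gamma\in\fD R\mid
  \pi_{1*}\gamma\in A,\ \pi_{2*}\gamma\in B,\ \gamma(r)\le\varepsilon\}
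\]
projects onto $A$ and onto $B$. Then so does some $\Gamma\in\fG R$ with
$\Gamma\subseteq\Omega$.
\end{lemma}
\begin{proof}
Extend $r$ to $r_N$ on $X\times Y$ by the value $N$. By Lemma~\ref{lem:k}(1),
$k(r_N;A,B)\le\Omega(r_N)\le\varepsilon$. So there are couplings
$\Gamma_N\in\fG(X\times Y)$ of $A,B$ with $\Gamma_N(r_N)\le\varepsilon$. Since
$r_N$ increases with $N$, a cluster point $\Gamma$ is a coupling with
$\Gamma(r_N)\le\varepsilon$ for all $N$. Its elements are therefore concentrated
on $R$ and lie in $\Omega$. Push $\Gamma$ forward along a retraction onto $R$.
\end{proof}

We describe an application of the lemma as \emph{coupling $A$ with $B$ subject
to} a support condition and at most one linear inequality. A \emph{lift} of a
point of $A$ or $B$ is a preimage in $\Omega$. By convexity, the hypothesis only
requires lifts of extreme points. A lift that is unique must belong to $\Gamma$.

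\subsection{Intervals}

We identify $\fG2$ with the set $\cI$ of intervals $\{\mu(U)\mid\mu\in A\}$,
where $A\in\fG X$ and $U\subseteq X$. This set is closed, contains $\{0\}$ and
$\{1\}$, and is stable under the reflection $t\mapsto1-t$. When coupling two
intervals, we write $U$ and $V$ for the two corresponding events in $2\times2$,
and put $s=\gamma(U)$ and $t=\gamma(V)$. Conditions such as $U\subseteq V$ are
support conditions.

\begin{lemma}\label{lem:intervals}
Let $[a,b]\in\cI$ and $[0,w]\in\cI$.
\begin{enumerate}
\item We have $[0,b-a]\in\cI$.
\item If $b\le w$, then $[0,b]\in\cI$.
\item If $w\ge\frac12$, then $[0,1-w]\in\cI$.
\item If $w\le\frac12$, then $[0,w']\in\cI$ for some $w'$ with
  $\frac w2\le w'\le\frac{2w}3$.
\item If $b-a\le w\le1-b$, then $[b,b']\in\cI$ for some $b'$ with
  $a+w\le b'\le b+w$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $0<\eta<\frac12$, and write $x=\gamma(U\setminus V)$ and
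$y=\gamma(V\setminus U)$. Couple $[a,b]$ with itself subject to
\[
  (1-\eta)s+\eta t+(1-2\eta)y\le(1-\eta)b+\eta a .
\]
Since $x-y=s-t$, the left side equals $(1-\eta)t+\eta s+(1-2\eta)x$, so the
condition is symmetric. Every $s$ lifts with $t=a$ and $y=0$. For $s=b$ this is
the only lift, and it has $x=b-a$. Symmetrically, the only lift of $t=b$ has
$x=0$. Throughout $\Omega$ we have $(1-2\eta)x\le(1-\eta)(b-a)$. So the range of
$x$ on $\Gamma$, which belongs to $\cI$, converges to $[0,b-a]$ as $\eta\to0$.

2. Couple $[0,w]$ with $[a,b]$ subject to $\gamma(U\setminus V)\le w-b$. Every
$s$ lifts with $t=b$ and nested events, and every $t$ lifts with $s=0$. The mass
$\gamma(U\cap V)$ is always at most $b$. It is $0$ when $s=0$, and $b$ when
$s=w$.

3. Couple $[0,w]$ with $[1-w,1]$ subject to $U\subseteq V$ and $t-s\le1-w$.
Lifts are given by $t=s+1-w$. When $s=0$, we must have $t-s=1-w$. So the range
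of $\gamma(V\setminus U)$ on $\Gamma$ has upper endpoint $1-w\le w$, and item 2
applies.

4. First couple $[0,w]$ with itself subject to $U\cap V=\emptyset$ and $s\le t$.
Lifts are given by $s=t$, and the points $(s,t)=(0,0)$ and $(w,w)$ are the only
lifts of $t=0$ and $s=w$. We obtain $A\in\fG3$ that satisfies $s\le t\le w$ and
contains all points with $s=t\le w$.

Now couple $A$ with $[0,w]$, whose event we call $E$, with mass $u$. We impose
\[
  E\subseteq U\cup V\qquad\text{and}\qquad t+u/2\le w .
\]
Every point of $A$ lifts with $u=0$, and every $u$ lifts with $s=t=u/2$. If
$u=w$, then $w\le s+t\le2t\le w$, which forces $\gamma(E\cap U)=w/2$. If $u=0$,
then $\gamma(E\cap U)=0$. Throughout $\Omega$ we have
$\gamma(E\cap U)\le\min(t,u)\le2w/3$.

5. Couple $[a,b]$ with $[0,w]$ subject to $U\cap V=\emptyset$ and $s+t\ge b$.
Every $s$ lifts with $t=w$, and every $t$ lifts with $s=b$. The mass
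$\gamma(U\cup V)$ lies in $[b,b+w]$. It is $b$ when $t=0$, and at least $a+w$
when $t=w$.
\end{proof}

\begin{lemma}\label{lem:diffuse}
If $\fG\not\subseteq\fD$ and $\fG\not\subseteq\fP$, then $\cI$ contains $\{t\}$
for all $t\in[0,1]$, and $[0,b]$ for all sufficiently small $b$.
\end{lemma}
\begin{proof}
Since $\fG\not\subseteq\fD$, some interval in $\cI$ has positive length. By
Lemma~\ref{lem:intervals}(1), $[0,w]\in\cI$ for some $w>0$. If $\cI$ contained
only $\{0\}$, $\{1\}$ and $[0,1]$, then each $A\in\fG X$ would contain the Dirac
distribution at every point charged by some element of $A$. This would give
$\fG\subseteq\fP$. Hence, after reflecting if necessary, some interval in $\cI$
has its upper endpoint in $(0,1)$. Items 2, 3 and 4 of
Lemma~\ref{lem:intervals} now allow us, in turn, to take $w<1$, to take
$w\le\frac12$, and to take $w$ arbitrarily small, always with $w>0$.

Starting from $[a_0,a_1]=[0,w]$, item 5 produces adjacent intervals
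$[a_i,a_{i+1}]\in\cI$ of length at most $w$ with $a_{i+2}\ge a_i+w$, until they
cover $[0,1-w]$. Letting $w\to0$ gives all singletons, since $\cI$ is closed.
The last claim follows from item 2.
\end{proof}

\subsection{Points, segments and simplices}

Let $\{\mu\}\in\fG X$, $x\in X$ and $I\in\cI$ with $I\subseteq[0,\mu(x)]$.
Couple $\{\mu\}$ with $I$, allowing the event of $I$ to occur only at $x$. Every
$t\in I$ has exactly one lift. So $\fG$ contains the set of distributions
obtained by splitting the mass $\mu(x)$ into $t$ and $\mu(x)-t$, for $t\in I$.
We call this \emph{splitting off} $I$.

\begin{lemma}\label{lem:points}
The set $T=\{t\mid\{t\}\in\cI\}$ is $[0,1]$ or $\frac1n\ZZ\cap[0,1]$ for some
$n\ge1$. A singleton $\{\mu\}$ belongs to $\fG$ if and only if all masses of
$\mu$ lie in $T$.
\end{lemma}
\begin{proof}
Splitting off singletons shows that $T$ is closed under nonnegative differences.
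As $1\in T$, it is also closed under sums that do not exceed $1$. If $T$ has
arbitrarily small positive elements, then it is dense and hence equal to
$[0,1]$. Otherwise, it consists of the multiples of its least positive element.
If all masses of $\mu$ lie in $T$, we obtain $\mu$ from a Dirac distribution by
splitting them off one at a time. The converse is clear.
\end{proof}

Write $\Delta_m\in\fC m$ for the set of all distributions on
$m=\{1,\dots,m\}$.

\begin{lemma}\label{lem:simplices}
If $\Delta_3\in\fG3$, then $\fP\subseteq\fG$.
\end{lemma}
\begin{proof}
Suppose that $\Delta_m\in\fG m$ with $m\ge3$. Couple $\Delta_m$ with itself on
$R=\{(i,1),(1,i)\mid2\le i\le m\}$. Every Dirac distribution on $R$ is the only
lift of a Dirac distribution on one of the two sides. Hence $\fG$ contains
$\Delta_{2m-2}$. Since $2m-2>m$, it contains arbitrarily large simplices, and
every face is an image of one of them.
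\end{proof}

\begin{proposition}\label{prop:mixed}
If $\fG\not\subseteq\fD$ and $\fG\not\subseteq\fP$, then $\fG=\fC$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:diffuse} and~\ref{lem:points}, we have $\fD\subseteq\fG$, and
$[0,\frac1N]\in\cI$ for all large $N$.

\emph{Step 1: $\fG$ contains all segments.} Splitting off $[0,\frac1N]$ from the
uniform distribution on $N$ points shows that
\[
  \bigl\{(t,\tfrac1N,\dots,\tfrac1N,\tfrac1N-t)\bigm|0\le t\le\tfrac1N\bigr\}
  \in\fG\{0,\dots,N\}.
\]
Couple this set with the uniform distribution on $\{1,\dots,N\}$ along the path
$R=\{(i-1,i),(i,i)\mid1\le i\le N\}$. The only lift of the point with parameter
$t$ has mass $t$ on each $(i-1,i)$ and mass $\frac1N-t$ on each $(i,i)$. So
$\fG$ contains the segment joining the uniform distributions on two disjoint
$N$-element sets. Its images are all segments with endpoints in $\fD_N$. Every
segment is a limit of these.

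\emph{Step 2: $\Delta_3\in\fG3$.} For $n\ge2$, consider the $2n$-element sets
\[
  L=\{\pm1,\pm3,\dots,\pm(2n-3)\}\cup\{\pm2n\},\qquad
  L'=\{\pm2,\pm4,\dots,\pm2n\}.
\]
For $0<c\le2n$, the numbers of elements $\ge c$ in $L$ and in $L'$ are positive
and differ by at most one. So each is at most twice the other. Consequently, if
$a$ is uniform on $L$ and $b$ is uniform on $L'$, then $|a|$ stochastically
dominates $b$, and $|b|$ stochastically dominates $a$.

Let $A$ be the set of distributions of pairs $(i,a)\in\{\pm1\}\times L$ under
which $a$ is uniform and independent of $i$. Define $B$ in the same way for
pairs $(j,b)\in\{\pm1\}\times L'$. These are segments, at whose endpoints $i$,
respectively $j$, is constant. We couple them subject to
\[
  \gamma(r)\le0,\qquad\text{where } r\bigl((i,a),(j,b)\bigr)=\max(ja,ib).
\]
To lift an endpoint of $A$, fix $i$. As $-ib$ is uniform on $L'$, stochastic
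dominance lets us draw $|a|$ and $b$ jointly so that $-ib\le|a|$. Draw an
independent uniform sign $j$ and put $a=-j|a|$. The first marginal is the given
endpoint, and the second lies in $B$. Moreover $ja\le ib$, so $r=ib$ has mean
zero. The endpoints of $B$ lift symmetrically. Lemma~\ref{lem:half} thus
provides $\Gamma\subseteq\Omega$ in $\fG$.

Under \emph{any} lift of an endpoint of $A$, the variable $ib$ has mean zero.
Since $r\ge ib$ and $\gamma(r)\le0$, we must have $ja\le ib$ almost surely.
Likewise, $ib\le ja$ almost surely under any lift of an endpoint of $B$. The
equality $ja=ib$ requires $|a|=2n$, which has probability $\frac1n$.

Map $((i,a),(j,b))$ to $i$ if $ja\le ib$, and to $0$ otherwise. The image of
$\Gamma$ then contains the Dirac distributions at $1$ and $-1$, and a
distribution with mass at least $1-\frac1n$ at $0$. As $n\to\infty$, these
images converge to the full simplex on $\{-1,0,1\}$.

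\emph{Step 3: $\fG$ contains all polytopes.} Let $A\in\fG X$, $x\in X$ and
$\rho\in\fD Y$. The set
\[
  B=\{\mu(x)\rho+(1-\mu(x))\delta_*\mid\mu\in A\}
\]
of distributions on $Y+\{*\}$ is a segment, so it belongs to $\fG$. Couple $A$
with $B$ on $(\{x\}\times Y)\cup((X\setminus\{x\})\times\{*\})$. Each $\mu\in A$
has exactly one lift, which distributes the mass $\mu(x)$ according to $\rho$.
So $\fG$ is closed under this operation.

By Step 2 and Lemma~\ref{lem:simplices}, $\fG$ contains every $\Delta_m$. Given
$\rho_1,\dots,\rho_m\in\fD Y$, apply the operation to each of the $m$ points in
turn, and then identify the $m$ copies of $Y$. The result is the convex hull of
$\rho_1,\dots,\rho_m$. Polytopes are dense in $\fC Y$, so $\fG=\fC$.
\end{proof}

\begin{theorem}\label{thm:hom}
The KR functors contained in $\fC$ are $\fD$, the $\fD_n$, $\fQ_\infty$, $\fP$
and $\fC$.
\end{theorem}
\begin{proof}
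These are KR functors by Proposition~\ref{prop:models}. Conversely, if
$\fG\subseteq\fD$, use Lemma~\ref{lem:points}. If $\fG\subseteq\fP$, then $\fG$
is determined by the sizes of the sets it contains, and these sizes are closed
downwards. By Lemma~\ref{lem:simplices}, $\fG$ is $\fD_1$, $\fQ_\infty$ or
$\fP$. The remaining case is Proposition~\ref{prop:mixed}.
\end{proof}

\section{From Homogeneous to Arbitrary KR Functors}\label{sec:nonhom}

We now show that an arbitrary KR functor differs from a homogeneous one only
through a single function of one real variable, and then determine that
function.

For $p\in\fS X$ and $t>0$, define $p^t\in\fS X$ by $p^t(u)=p(tu)/t$. The
\emph{germ} of $p$ is
\[
  p^0=\lim_{t\downarrow0}p^t .
\]
To see that the limit exists, write $t=ns+\rho$ with $0\le\rho<s$. Then
$p(tu)\le np(su)+\rho\|u\|$, so $p^t(u)\le\liminf_{s\downarrow0}p^s(u)$ for
every $t$. The germ is positively homogeneous, and $p\mapsto p^0$ is a natural
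transformation $\fS\to\fC$. We also use the odd and even parts
\[
  o_p(u)=\tfrac12\bigl(p(u)-p(-u)\bigr),\qquad
  e_p(u)=\tfrac12\bigl(p(u)+p(-u)\bigr)\ge0 .
\]

\begin{lemma}\label{lem:profile}
Let $\fG\not\subseteq\fD$ be a KR functor. There is a continuous, even and
subadditive function $\varphi\colon\RR\to\RR$ with $0\le\varphi(t)\le|t|$ and
$\lim_{t\downarrow0}\varphi(t)/t=1$ such that
\begin{equation}\label{eq:profile}
  p(u)=o_{p^0}(u)+\varphi\bigl(e_{p^0}(u)\bigr)
\end{equation}
for all $X$, all $p\in\fG X$ and all $u\in\RR^X$.
\end{lemma}
\begin{proof}
Let $p\in\fG X$ and $q\in\fG Y$, and consider a cost of the form
$(u\oplus v)(x,y)=u(x)+v(y)$. The constraint $g(y)-f(x)\le u(x)+v(y)$ says that
$g-v\le c\le f+u$ for some constant $c$. Hence $k^+=q(v)-p(-u)$, and similarly
$k^-=p(u)-q(-v)$. That is,
\begin{equation}\label{eq:rankone}
  k(u\oplus v;p,q)=o_p(u)+o_q(v)+|e_p(u)-e_q(v)| .
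\end{equation}
If $w$ is an optimal coupling for a cost $r$ and $n$ is a positive integer, then
\begin{equation}\label{eq:scale}
  k(nr;p,q)\le w(nr)\le n\,w(r)=n\,k(r;p,q).
\end{equation}

For $q=p$ and $r=u\oplus u$, this gives $o_p(nu)\le n\,o_p(u)$. Replacing $u$ by
$-u$ gives equality. So $o_p(u)=n\,o_p(u/n)$ for all $n$, and therefore
$o_p=o_{p^0}$.

Now apply~\eqref{eq:scale} to $r=(u\oplus v)/n$. The odd parts cancel, and
letting $n\to\infty$ yields
\begin{equation}\label{eq:even}
  |e_p(u)-e_q(v)|\le|e_{p^0}(u)-e_{q^0}(v)| .
\end{equation}
Taking $v=0$ shows that $e_p\le e_{p^0}$. Since $\fG\not\subseteq\fD$, some
$q$ in $\fG$ is not odd, so we can fix $q$ and $v$ with $e_{q^0}(v)=1$. The
function $\varphi(t)=e_q(tv)$ has the stated properties. For any $p$ and $u$,
apply~\eqref{eq:even} to $u$ and $tv$ with $t=e_{p^0}(u)$. The right side
vanishes, so $e_p(u)=\varphi(t)$.
\end{proof}

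\begin{lemma}\label{lem:germ}
Let $\fG\not\subseteq\fD$ be a KR functor. Then the sets
$\fG^0X=\{p^0\mid p\in\fG X\}$ form a KR functor, which is $\fQ_\infty$, $\fP$
or $\fC$.
\end{lemma}
\begin{proof}
Fix $u$. By~\eqref{eq:profile}, we have $p^t(u)-p^0(u)=\varphi(te)/t-e$, where
$e=e_{p^0}(u)$ lies in $[0,\|u\|]$. So $p^t(u)\to p^0(u)$ uniformly in
$p\in\fG X$. It follows that $p\mapsto p^0$ is continuous on $\fG X$, and that
$\fG^0$ is a closed subfunctor of $\fC$.

Given $p,q$ and $r$, choose couplings $w_t$ of $p,q$ in $\fG$ that are optimal
for $tr$. Then
\[
  w_t(tr)/t=k(r;p^t,q^t)\longrightarrow k(r;p^0,q^0)\qquad(t\downarrow0).
\]
By uniform convergence, $(w_t)^0(r)$ has the same limit. Each $(w_t)^0$ is a
coupling of $p^0,q^0$, so a cluster point is an optimal coupling in $\fG^0$.
Finally, $\fG^0\not\subseteq\fD$ by~\eqref{eq:profile}, and
Theorem~\ref{thm:hom} applies.
\end{proof}

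\begin{theorem}\label{thm:kr}
The KR functors are exactly $\fD$, $\fD_n$ for $n\ge1$, $\fP$, $\fC$, and
$\fQ_h$ for $0<h\le\infty$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:models} and Theorem~\ref{thm:hom}, it remains to
identify a KR functor $\fG\not\subseteq\fD$. Let $\varphi$ and $\fG^0$ be as
above.

Suppose that $\fG^0$ is $\fP$ or $\fC$. Then some $p\in\fG3$ has the maximum as
its germ, so
\[
  p(u)=\frac{\max u+\min u}2+\varphi\Bigl(\frac{\max u-\min u}2\Bigr).
\]
For $t\ge0$, subadditivity at $(2t,2t,0)+(2t,0,2t)=(4t,2t,2t)$ gives
$3t+\varphi(t)\le2t+2\varphi(t)$. Hence $\varphi(t)=t$, and $\fG=\fG^0$.

Suppose now that $\fG^0=\fQ_\infty$. By~\eqref{eq:profile}, $\fG X$ consists of
one functional for each unordered pair $\{x,y\}$, namely
\[
  f\longmapsto\frac{f(x)+f(y)}2+\varphi\Bigl(\frac{f(x)-f(y)}2\Bigr).
\]
The only couplings in $\fG$ of a two-element set with itself are the two
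matchings. Applying~\eqref{eq:rankone} to $u=(s,-s)$ and $v=(t,-t)$, we obtain
\begin{equation}\label{eq:functional}
  |\varphi(s)-\varphi(t)|=\min\bigl(\varphi(s-t),\varphi(s+t)\bigr).
\end{equation}

The zeros of $\varphi$ form a subgroup of $\RR$, which is discrete because
$\varphi(t)/t\to1$. So it is $h\ZZ$ for some $0<h\le\infty$. By subadditivity,
$\varphi$ is invariant under translation by $h\ZZ$.

Let $0<t_0<h/2$. Then $\varphi(2t_0)>0$, so for distinct $s,t$ near $t_0$,
equation~\eqref{eq:functional} reads
$|\varphi(s)-\varphi(t)|=\varphi(s-t)>0$. Thus $\varphi$ is continuous and
locally injective on $(0,h/2)$, and hence strictly monotone there. It is
increasing, since $\varphi\ge0=\varphi(0)$. The same equation now shows that its
derivative on this interval is $\lim_{t\downarrow0}\varphi(t)/t=1$. So
$\varphi(t)=t$ on $[0,h/2)$. Continuity, evenness and invariance under $h\ZZ$
give $\varphi=\dist(-,h\ZZ)$, that is, $\fG=\fQ_h$.
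\end{proof}

Combining this with Proposition~\ref{prop:reduction}, we obtain the following
result. Together with Proposition~\ref{prop:models}, it contains
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:necessary}
If $\lambda$ is normalized and $(\fF,\lambda)$ satisfies duality, then its
envelope is one of $\fD$, $\fD_n$, $\fP$, $\fC$ and $\fQ_h$.
\end{theorem}

\section{From Envelopes to Dualities}\label{sec:criteria}

To return from the envelope to the functor, we need one further condition, which
concerns only convergence. Let $d_0$ denote the discrete metric, with values $0$
and $1$.

\begin{definition}
The modality $\lambda$ \emph{detects convergence} if, for all $X$ and all
$s,s_1,s_2,\ldots\in\fF X$, we have $Wd_0(s_n,s)\to0$ whenever
$\lambda(f)(s_n)\to\lambda(f)(s)$ for every $f\colon X\to[0,\infty)$.
\end{definition}

This is automatic if $\fF$ preserves finite sets and $\lambda$ separates the
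elements of each $\fF X$.

\begin{lemma}\label{lem:back}
Let $\fF$ preserve weak pullbacks, and let $\lambda$ be translation invariant.
If $\lambda$ detects convergence and the envelope is a KR functor, then
$Wr(s,t)=k(r;\hat s,\hat t)$ for all $r\ge0$.
\end{lemma}
\begin{proof}
The inequality $\ge$ follows from Lemma~\ref{lem:k}(1). For the converse, take
an optimal coupling $w$ of $\hat s,\hat t$ in the envelope, and elements
$z_n\in\fF(X\times Y)$ with $\hat z_n\to w$. Their marginals satisfy
$\hat s_n\to\hat s$ and $\hat t_n\to\hat t$. So, for large $n$, there are
couplings $a_n$ of $s,s_n$ and $b_n$ of $t_n,t$ such that $\lambda(d_0)(a_n)$
and $\lambda(d_0)(b_n)$ tend to $0$.

We now use the usual gluing argument. By preservation of weak pullbacks,
$a_n,z_n,b_n$ are the projections of a single element of
$\fF(X\times X\times Y\times Y)$ to consecutive pairs of coordinates. Its
projection to the outer coordinates couples $s$ and $t$. Choose an integer
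$M\ge\|r\|$. Since $r(x,y)\le Md_0(x,x')+r(x',y')+Md_0(y',y)$, we get
\[
  Wr(s,t)\le M\lambda(d_0)(a_n)+\hat z_n(r)+M\lambda(d_0)(b_n)
  \longrightarrow w(r).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\fF$ preserve weak pullbacks, and let $\lambda$ be a well-behaved,
translation invariant modality. The following are equivalent.
\begin{enumerate}
\item The pair $(\fF,\lambda)$ satisfies duality.
\item The modality detects convergence, and the envelope is one of $\fD$,
  $\fD_n$, $\fP$, $\fC$ and $\fQ_h$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:k}(3), we have $Kd(s,t)=k(d;\hat s,\hat t)$. If duality holds,
then $\lambda$ detects convergence by Lemma~\ref{lem:k}(2), and
Theorem~\ref{thm:necessary} identifies the envelope. The converse follows from
Proposition~\ref{prop:models} and Lemma~\ref{lem:back}.
\end{proof}

\begin{examples}
\begin{enumerate}
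\item The functor $X\times X$ with the average has envelope $\fD_2$. It fails
  duality, because $(x,y)$ and $(y,x)$ define the same functional but have
  $Wd_0$-distance $1$ for $x\ne y$. Compare the counterexample of
  \citet{BBKK18}.
\item For each $m\ge1$, the convex sets of dimension at most $m$ form a closed
  subfunctor of $\fC$ that is not on the list. So duality fails for it.
\item Consider distributions on nonempty finite subsets, that is, belief
  functions, with the expected maximum as modality. The envelope contains $\fD$
  and $\fP$, and $U\mapsto p(1_U)$ is submodular for each of its elements $p$.
  The segment joining $\frac12(\delta_1+\delta_2)$ and
  $\frac12(\delta_3+\delta_4)$ violates submodularity at $\{1,3\}$ and
  $\{1,4\}$, so the envelope is not $\fC$. Duality therefore fails for this
  functor, and for every other pair $(\fF,\lambda)$ with the same envelope.
\end{enumerate}
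\end{examples}

If the Wasserstein construction yields complete metric spaces, the
classification applies to the functor itself.

\begin{corollary}
Let $\lambda$ be translation invariant, and suppose that $(\fF X,Wd)$ is a
complete metric space for every finite metric space $(X,d)$. Then
$(\fF,\lambda)$ satisfies duality if and only if, on nonempty finite sets, it is
isomorphic to one of the pairs in Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Assume duality, so that $Wd(s,t)=k(d;\hat s,\hat t)$. Then $s\mapsto\hat s$ is
injective. If $\hat s_n\to p$, then $(s_n)$ is Cauchy for every $Wd$. Its limit
$s$ does not depend on $d$, since $d\le md'$ implies $Wd\le mWd'$ for positive
integers $m$. Thus $k(d;\hat s,p)=0$ for all $d$, and $\hat s=p$. So $\fF$ is
isomorphic to its envelope. The converse is Proposition~\ref{prop:models}.
\end{proof}

In monoidal topology, modalities come from monad algebras \citep{Hof07}. This
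leaves four envelopes.

\begin{corollary}
Let $\fF$ be a monad, and let $\lambda(f)=\xi\cdot\fF f$ for an
Eilenberg--Moore algebra $\xi$ on $[0,\infty]$. If $\lambda$ is well-behaved and
translation invariant and duality holds, then the envelope is the identity
functor $\fD_1$, or $\fD$, $\fP$ or $\fC$.
\end{corollary}
\begin{proof}
By the algebra law and continuity, the envelope is closed under forming
$f\mapsto p(x\mapsto q_x(f))$ from its elements $p$ and $q_x$. For $n\ge2$, this
operation leads out of $\fD_n$, since it produces a mass $1/n^2$. It leads out
of $\fQ_h$, since it produces a functional whose germ is the maximum of three
coordinates.
\end{proof}

We turn to lax extensions. Here translation invariance is a consequence of
duality.

\begin{theorem}\label{thm:lax}
Let $\fF$ preserve weak pullbacks, and let $\lambda$ be a well-behaved,
normalized modality. The following are equivalent.
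\begin{enumerate}
\item We have $Wr=\Krel r$ for all $r\colon X\times Y\to[0,\infty)$.
\item The modality is translation invariant and detects convergence, and the
  envelope is $\fD$ or some $\fD_n$.
\end{enumerate}
In this case, $\lambda$ is expectation along the natural transformation
$s\mapsto\hat s$ from $\fF$ to $\fD$.
\end{theorem}
\begin{proof}
Assume item 1. Duality holds by~\eqref{eq:weak}. On the one-point space $K$
vanishes, while distinct elements of $\fF1$ have no coupling. So $\fF1=\{*\}$.

Let $s\in\fF X$, and regard $u\colon X\to[0,\infty)$ as a relation from $X$ to
$1$. The only coupling of $s$ and $*$ is $s$, so $Wu(s,*)=\lambda(u)(s)$. A pair
in the definition of $\Krel u(s,*)$ consists of a constant $c$ and a function
$f\ge c-u$. It satisfies $c-\lambda(f)(s)\le c-\hat s(f)\le-\hat s(-u)$. Hence
\[
  \lambda(u)(s)=\Krel u(s,*)\le-\hat s(-u)\le\hat s(u)\le\lambda(u)(s).
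\]
So $\lambda$ is translation invariant and every $\hat s$ is odd, that is, lies
in $\fD$. Item 2 now follows from Theorem~\ref{thm:criterion}.

Conversely, $k^+$ and $k^-$ agree on $\fD$, as one sees by replacing $(f,g)$
with $(-f,-g)$. Under item 2 we thus have $\Krel r(s,t)=k(r;\hat s,\hat t)$, and
Lemma~\ref{lem:back} applies.
\end{proof}

We end with two comments on the hypotheses.

\begin{remark}
Discount factors and subdistributions are covered by rescaling. Suppose that
$\lambda$ is well-behaved, $\lambda(1)$ is finite, and
$\lambda(f+c)=\lambda(f)+\lambda(c)$. The functor $\fF$ is the coproduct of its
fibres $\fF_a$ over $a\in\fF1$. On $\fF_a$ we have $\lambda(c)=\kappa_ac$ for
some $\kappa_a\ge0$. Duality restricts to each fibre, and
Theorem~\ref{thm:main} applies to $(\fF_a,\lambda/\kappa_a)$ whenever
$\kappa_a>0$.

Similarly, a well-behaved $[0,1]$-valued modality that commutes with
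translations and scalings within $[0,1]$ extends to all bounded predicates by
homogeneity. Rescaling finite metrics shows that this does not affect duality.
\end{remark}

\begin{example}\label{ex:theta}
Without translation invariance, the envelope in Theorem~\ref{thm:necessary} no
longer determines the distance. Let $\fF X$ consist of the pairs
$\emptyset\ne U\subseteq V\subseteq X$. For $0<\theta<1$, put
\[
  \lambda(f)(U,V)=\max\bigl(\max\nolimits_Uf,\ \theta\max\nolimits_Vf\bigr).
\]
This modality is normalized and has envelope $\fP$. Let $H$ be the Hausdorff
distance. If $R$ and $R'$ are optimal couplings of $U,U'$ and of $V,V'$, then
the coupling $(R,R\cup R')$ shows that
\[
  Wd\bigl((U,V),(U',V')\bigr)\le\max\bigl(H(U,U'),\,\theta H(V,V')\bigr).
\]
The price functions $d(-,U)+c$ and $d(-,U')+c$ for large $c$, together with
$d(-,V)$ and $d(-,V')$, show that $Kd$ is at least this value. So duality holds
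for every $\theta$.
\end{example}

\section{Conclusions}

For a single well-behaved, translation invariant modality, we have classified
the $\Set$-functors with generalized Kantorovich--Rubinstein duality, up to
identifying indistinguishable elements and completing. The known dualities for
distributions, multisets, sets and convex sets are joined by exactly one further
family, on unordered pairs. Every lax extension is induced by its Moss liftings
\citep{GHNSW21}. In contrast, a Wasserstein extension is induced by its own
normalized modality only when that modality is an expectation.

Two questions remain outside these results. For modalities that are normalized
but not translation invariant, we have solved the problem for lax extensions,
but for metric liftings we have determined only the envelope.
Example~\ref{ex:theta} shows that a full list would be longer, and so does the
$[0,1]$-valued L\'evy--Prokhorov duality of \citet{WSNKF25}, which our theorems
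do not cover. We have also not treated dualities that use several modalities on
each side.

\begin{thebibliography}{99}

\bibitem[Baldan et~al.(2018)]{BBKK18}
P.~Baldan, F.~Bonchi, H.~Kerstan and B.~K\"onig.
Coalgebraic behavioral metrics.
\emph{Logical Methods in Computer Science} 14(3:20), 2018.

\bibitem[Goncharov et~al.(2021)]{GHNSW21}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild.
A point-free perspective on lax extensions and predicate liftings.
arXiv preprint, December 2021.

\bibitem[Goubault-Larrecq(2008)]{Gou08}
J.~Goubault-Larrecq.
Simulation hemi-metrics between infinite-state stochastic games.
In \emph{FoSSaCS 2008}, Springer, 2008.

\bibitem[Hofmann(2007)]{Hof07}
D.~Hofmann.
Topological theories and closed objects.
\emph{Advances in Mathematics} 215(2), 789--824, 2007.

\bibitem[Humeau et~al.(2025)]{HPR25}
S.~Humeau, D.~Petri\c{s}an and J.~Rot.
Correspondences between codensity and coupling-based liftings, a practical
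approach.
In \emph{CSL 2025}, LIPIcs 326, article 29, 2025.

\bibitem[Schrijver(1986)]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[Villani(2009)]{Vil09}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem[Wild and Schr\"oder(2022)]{WS22}
P.~Wild and L.~Schr\"oder.
Characteristic logics for behavioural hemimetrics via fuzzy lax extensions.
\emph{Logical Methods in Computer Science} 18(2), 2022. arXiv:2007.01033.

\bibitem[Wild et~al.(2025)]{WSNKF25}
P.~Wild, L.~Schr\"oder, P.~Nora, B.~K\"onig and J.~Forster.
Case studies in generalized Kantorovich-Rubinstein duality.
arXiv:2510.23552.

\end{thebibliography}

\end{document}
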